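\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\At}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\cse}{\mathsf{case}}
\newcommand{\rI}{\mathsf{I}}
\newcommand{\rE}{\mathsf{E}}

\title{Full Completeness in Categorical Proof-theoretic Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
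Pym, Ritter, and Robinson interpret Sandqvist's base-extension semantics in presheaves, and prove that a sequent is intuitionistically provable just when a corresponding natural transformation exists. We strengthen this equivalence to a bijection. In their model there is no such bijection: we determine exactly which proofs it identifies, and exhibit continuum many transformations that denote no proof. We then refine the model, letting a morphism of bases send rules to derived rules and requiring disjunction to be natural in its atomic conclusion. For the whole of intuitionistic propositional logic, every natural transformation is then the denotation of exactly one proof, up to the equations of bicartesian closed categories. The main step is a density theorem for atomic rules that discharge hypotheses. Finally, we show that no interpretation in a topos that takes disjunction and falsity to be finite coproducts can be fully complete.
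\end{abstract}

\section{Introduction}\label{sec:intro}

A categorical semantics assigns an object $\sem{\phi}$ to each formula and a morphism $\sem{M}$ to each proof. Its soundness and completeness amount to the statement
\begin{equation}\label{eq:complete}
\Gamma\vdash\phi \qquad\text{iff}\qquad \text{there is a morphism } \sem{\Gamma}\to\sem{\phi}.
\end{equation}
This says only that the two sides of the map
\begin{equation}\label{eq:map}
\{\text{proofs of $\phi$ from $\Gamma$, up to equality}\}\longrightarrow
\{\text{morphisms }\sem{\Gamma}\to\sem{\phi}\}
\end{equation}
are inhabited together. The semantics is \emph{faithful} if (\ref{eq:map}) is injective, and \emph{fully complete} \cite{AJ} if it is surjective. These finer properties matter particularly for proof-theoretic semantics, whose semantic values are meant to be justifications.

In base-extension semantics, the worlds are \emph{bases}: sets of inference rules that mention only atoms. A base supports an atom when it derives it. Sandqvist \cite{Sandqvist} proved the natural deduction system NJ sound and complete for the support relation $\Vdash$ that has Kripke's clauses for $\wedge$ and $\supset$, in which $\bot$ is supported when every atom is, and in which
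\[
\Vdash_{\cB}\phi\vee\psi \quad\text{iff}\quad
\begin{array}[t]{l}
\text{for all $\cC\supseteq\cB$ and all atoms $p$,}\\
\text{if $\phi\Vdash_{\cC}p$ and $\psi\Vdash_{\cC}p$, then $\Vdash_{\cC}p$.}
\end{array}
\]
Pym, Ritter, and Robinson \cite{PRR} made this semantics proof-relevant. They interpret an atom by the presheaf of its derivations, over a category whose morphisms are inclusions of bases together with substitutions for hypotheses. We call this the \emph{inclusion model}. Their main theorem is (\ref{eq:complete}) for that model. They also observe that Sandqvist's disjunction is a sheaf-theoretic join at the level of validity, but that their presheaves of derivations are not sheaves.

Since then, Gu, Pym, Ritter, and Robinson \cite{GPRR} have analysed Sandqvist's completeness proof as a continuation-passing transformation and discussed its bearing on proof-relevance. Waddington, Gheorghiu, and Pym \cite{WGP} have related derivability in a base to winning strategies and proved completeness for the resulting notion of validity. To our knowledge, no base-extension semantics has been shown to be fully complete.

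For the typed $\lambda$-calculus, much is known if the worlds may be contexts of arbitrary formulae. The Yoneda embedding of the syntactic category is then a fully complete model, and it accommodates sums if one uses product-preserving presheaves (see Kavvos \cite{Kavvos}). Such worlds also underlie the characterizations of definability in \cite{JT,FS} and the sheaf model of \cite{ADHS}. They are not available in base-extension semantics, where the worlds must not contain the logical constants that are being explained. The question is whether naturality over atomic worlds alone can force a transformation between formulae of any complexity to be a proof. We prove the following:
\begin{itemize}
\item[--] The inclusion model identifies two proofs exactly when they are related by $\beta$-, $\eta$-, and commuting conversions. It is not fully complete, even for implication (Theorems~\ref{thm:kernel} and~\ref{thm:notfull}).
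\item[--] There is a refinement of it, the \emph{translation model}, for which (\ref{eq:map}) is a bijection for every sequent, equality being that of bicartesian closed categories (Theorem~\ref{thm:main}). This is our main result. Inhabitation in this model is still Sandqvist's support (Corollary~\ref{cor:support}).
\item[--] No topos, with its usual interpretation of all the connectives, is fully complete (Theorem~\ref{thm:topos}). So the main result cannot be obtained by passing to sheaves and using their coproducts.
\end{itemize}

Several ingredients come from earlier work. Our morphisms of bases are a version of the second-order translations of Fiore and Mahmoud \cite{FM}. Imposing naturality on a second-order encoding goes back to \cite{BFSS}, and Tranchini, Pistone, and Petrolo \cite{TPP} connected it with the equations for disjunction. The use of fresh atoms to stand for formulae is taken from \cite{Sandqvist}. The principal new ingredient is the density theorem, Theorem~\ref{thm:density}.

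The paper is arranged as follows. Section~\ref{sec:bases} sets up proofs and bases, and compares derivations in a base with proofs in NJ. Section~\ref{sec:model} defines the translation model, and Section~\ref{sec:inclusion} analyses the inclusion model. Section~\ref{sec:meta} proves density and full completeness. Section~\ref{sec:disj} treats coproducts in toposes. An appendix shows what fails if the class of bases is changed; in particular, full completeness is lost if rules may not discharge hypotheses.

\section{Proofs and Bases for Intuitionistic Propositional Logic}\label{sec:bases}

Fix an infinite set $\At$ of atoms. Formulae are built from atoms using $\top,\wedge,\supset,\vee,\bot$. We treat the last two together, writing $\bigvee_j\phi_j$ with $j$ ranging over $\{1,2\}$ or over $\emptyset$. An indexed expression in a list of arguments stands for the whole family. Proofs in NJ are the well-typed terms
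\[
M,N::= x\mid *\mid\langle M,N\rangle\mid\pi_jM\mid\lambda x.M\mid MN\mid\inj_jM\mid\cse(M;y_j.N_j),
\]
where a $\cse$ with no branches is $\bot$-elimination.

A \emph{context} is a set of fewer than $|\At|$ typed variables, with names drawn from a fixed set of size $|\At|$. Thus any finitely many contexts omit infinitely many atoms. The reader may take $\At$ to be countable and all contexts to be finite. Taking $\At$ uncountable admits all countable contexts, and all countable bases below.

\begin{definition}[Equalities of Proofs]\label{def:eq}
\emph{Weak equality}, $\equiv$, is the congruence on terms in context generated by
\begin{itemize}
\item[--] the $\beta$-conversions for $\supset,\wedge,\vee$;
\item[--] the $\eta$-conversions for $\supset,\wedge,\top$, and $\cse(M;y_j.\inj_jy_j)\equiv M$;
\item[--] the commuting conversions $\mathcal E[\cse(M;y_j.N_j)]\equiv\cse(M;y_j.\mathcal E[N_j])$, where $\mathcal E[-]$ is an elimination with a hole for its major premiss.
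\end{itemize}
\emph{Equality}, $=$, is generated by these together with
\begin{equation}\label{eq:eta}
N[M/z]=\cse(M;y_j.N[\inj_jy_j/z]).
\end{equation}
We write $\Pf(\Gamma;\phi)$ for the set of proofs of $\phi$ from $\Gamma$, up to equality.
\end{definition}

Equality is the equational theory of bicartesian closed categories \cite{LS}. Both relations are preserved by substituting terms for variables and formulae for atoms. Let $\bF$ be the category of contexts in which a morphism $\Delta\to\Gamma$ assigns an element of $\Pf(\Delta;\gamma)$ to each $x:\gamma$ in $\Gamma$. Its finite products are disjoint unions. We use the following classical result (see \cite[Ch.~IV]{Prawitz} and \cite[Ch.~10]{GLT}).

\begin{theorem}[Normalization]\label{thm:nf}
Every proof reduces, by $\beta$- and commuting conversions, to a normal proof $N$, where
\begin{align*}
N&::=U\mid *\mid\langle N,N\rangle\mid\lambda x.N\mid\inj_jN\mid\cse(U;y_j.N_j),\\
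U&::=x\mid UN\mid\pi_jU.
\end{align*}
A normal proof of $\phi$ from $\Gamma$ mentions only atoms that occur in $\Gamma$ or $\phi$.
\end{theorem}

Sandqvist's completeness proof uses two kinds of rule: individual rules, and families having one member for each atomic conclusion. We regard such a family as a single rule. We also give rules names, so that two rules may have the same shape.

\begin{definition}[Base]
A \emph{goal} $\kappa$ is either an atom or a list $[s_j]$ of two atoms or of none. A \emph{rule} is a name $\rho$ together with a shape
\[
(P_1\Rightarrow q_1),\ldots,(P_n\Rightarrow q_n)\Rightarrow\kappa \qquad (n\geq0),
\]
where the $P_i$ are finite lists of atoms and the $q_i$ are atoms. We abbreviate a premiss $(\Rightarrow q)$ to $q$. The rule is \emph{ordinary} if $\kappa$ is an atom, and \emph{splitting} otherwise. A \emph{base} is a set of fewer than $|\At|$ rules with distinct names. We write $+$ for the disjoint union of bases.
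\end{definition}

A splitting rule stands for its \emph{instances} $(P_i\Rightarrow q_i),(s_j\Rightarrow p)\Rightarrow p$, one for each atom $p$. We write $z:\kappa$ for a rule without premisses. In particular a hypothesis $x:p$ is a rule, so hypotheses need not be kept apart from the base.

\begin{definition}[Derivation]
Derivations in $\cB$ are generated as follows, up to renaming of the discharged hypotheses $X_i$ and $y_j$. Let $\rho\in\cB$ have premisses $(P_i\Rightarrow q_i)$, and let $D_i$ derive $q_i$ in $\cB+(X_i:P_i)$.
\begin{itemize}
\item[--] If $\rho$ concludes with the atom $r$, then $\rho(X_i.D_i)$ derives $r$.
\item[--] If $\rho$ concludes with $[s_j]$, and each $E_j$ derives a goal $\kappa$ in $\cB+(y_j:s_j)$, then $\rho(X_i.D_i;y_j.E_j)$ derives $\kappa$.
\end{itemize}
Moreover, if $D$ derives $s_j$, then $\iota_jD$ derives $[s_1,s_2]$.
\end{definition}

A derivation of an atom contains no $\iota_j$. It is a derivation in Sandqvist's sense, from ordinary rules and instances of splitting rules. A derivation $G$ of $[s_j]$ is a scheme for obtaining any goal from derivations $E_j$ of that goal from $y_j:s_j$. The result is the \emph{graft} $G\langle y_j.E_j\rangle$, defined by
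\begin{align*}
(\iota_lD)\langle y_j.E_j\rangle&:=E_l[D/y_l],\\
\rho(X_i.D_i;x_l.G_l)\langle y_j.E_j\rangle&:=\rho(X_i.D_i;x_l.G_l\langle y_j.E_j\rangle).
\end{align*}
Here substitution for a hypothesis is as usual. Substitution of $G$ for a rule $z:[s_j]$ commutes with every constructor, except that
\[
z(y_j.E_j)[G/z]:=G\langle y_j.E_j[G/z]\rangle.
\]

\begin{definition}[Equality of Derivations]
The relation $\approx$ is the congruence on derivations generated by
\begin{equation}\label{eq:split}
F[G/z]\approx G\langle y_j.F[\iota_jy_j/z]\rangle,
\end{equation}
where $G$ derives $[s_j]$ in $\cB$ and $F$ is a derivation in $\cB+(z:[s_j])$.
\end{definition}

Equation (\ref{eq:split}) says that a case distinction used at any number of places may instead be made once, at the root. In a base without splitting rules, $\approx$ is the identity.

Write $P\supset\phi$ for $p_1\supset\cdots\supset p_k\supset\phi$. Goals and rules are read as formulae by
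\[
|r|=r,\qquad |[s_j]|={\textstyle\bigvee_j}s_j,\qquad
|\rho|=(P_1\supset q_1)\supset\cdots\supset(P_n\supset q_n)\supset|\kappa|,
\]
and we regard a base as the context of the variables $\rho:|\rho|$. Derivations are read as proofs: putting $U=\rho\,(\lambda X_1.|D_1|)\cdots(\lambda X_n.|D_n|)$, we let
\[
|\rho(X_i.D_i)|:=U,\qquad |\rho(X_i.D_i;y_j.E_j)|:=\cse(U;y_j.|E_j|),\qquad |\iota_jD|:=\inj_j|D|.
\]
The next two lemmas say that NJ adds neither derivations nor equations to a base.

\begin{lemma}\label{lem:onto}
Every proof of $|\kappa|$ from $\cB$ is weakly equal to $|D|$ for some derivation $D$ of $\kappa$ in $\cB$.
\end{lemma}
\begin{proof}
We show by induction on a normal proof $N$ of $P\supset|\kappa|$ from a base $\cB$ that $NX\equiv|D|$ for some $D$ in $\cB+(X:P)$. If $N$ is an abstraction or an injection, apply the induction hypothesis to its body.

If $N$ is $\rho N_1\cdots N_k$, then $NX$ supplies $\rho$ with all its arguments. The variables in $X$ are derivations, and $N_i\equiv\lambda X_i.N_iX_i\equiv\lambda X_i.|D_i|$ by induction. This suffices if $\rho$ is ordinary. If it is splitting, use also $NX\equiv\cse(NX;y_j.\inj_jy_j)$.

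If $N$ is $\cse(U;y_j.N_j)$, then $U$ is a splitting rule applied to all its arguments, which are treated in the same way. The $y_j$ have atomic types, so the induction hypothesis applies to the $N_j$, and $NX\equiv\cse(U;y_j.N_jX)$.
\end{proof}

\begin{lemma}\label{lem:into}
For derivations $D,D'$ of a goal in $\cB$, we have $D\approx D'$ iff $|D|=|D'|$.
\end{lemma}
\begin{proof}
Structural inductions give $|G\langle y_j.E_j\rangle|\equiv\cse(|G|;y_j.|E_j|)$ and $|F[G/z]|\equiv|F|[\,|G|/z]$. So the reading of (\ref{eq:split}) follows from (\ref{eq:eta}), which proves one direction. For the other, we build a bicartesian closed category in which $|D|$ denotes the class of $D$ (compare \cite{Kavvos}).

Let $\mathbf C$ have as objects the finite lists $Z$ of rules without premisses. A morphism $Z\to Z'$ gives, for each $z':\kappa$ in $Z'$, an $\approx$-class of derivations of $\kappa$ in $\cB+Z$. Composition is substitution, and the identity on $z:[s_j]$ is $z(y_j.\iota_jy_j)$. By structural induction, grafting is associative and commutes with substitution, and substitution is associative and unital. It follows that substituting into, or grafting onto, an instance of (\ref{eq:split}) gives another instance, and hence that both operations respect $\approx$ in all their arguments. So $\mathbf C$ is a category, with finite products given by concatenation. The map
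\[
\mathbf C(Z\times[s_j],\kappa)\to{\textstyle\prod_j}\mathbf C(Z\times s_j,\kappa),\qquad F\mapsto(F[\iota_jy_j/z])_j,
\]
has inverse $(E_j)_j\mapsto z(y_j.E_j)$. Indeed, one composite is the identity by the definition of grafting, and the other by (\ref{eq:split}) with $G$ the identity.

Let $\mathbf L$ be the full subcategory of presheaves $H$ on $\mathbf C$ for which all the maps $H(Z\times[s_j])\to\prod_jH(Z\times s_j)$ are bijective. We have just seen that it contains the representables $h^Z$. It is a small-orthogonality class, so it is reflective \cite[Theorem~1.39]{AR}; hence it is closed under limits and has coproducts. If $H\in\mathbf L$, then any exponential $H^K$ is a limit of presheaves $H(-\times Z)$, and so lies in $\mathbf L$. Thus $\mathbf L$ is bicartesian closed. By the Yoneda lemma, $h^{[s_j]}$ is a coproduct of the $h^{s_j}$ in $\mathbf L$.

Interpret NJ in $\mathbf L$, sending $p$ to $h^p$ and using these coproducts. Then $P\supset q$ denotes $\mathbf C(-\times P,q)$. Interpret each variable $\rho\in\cB$ by the natural map
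\[
{\textstyle\prod_i}\mathbf C(-\times P_i,q_i)\to\mathbf C(-,\kappa)
\]
that sends $(D_i)_i$ to $\rho(X_i.D_i)$, or to $\rho(X_i.D_i;y_j.\iota_jy_j)$ if $\rho$ is splitting. By the description of the inverse above, $\cse$ is interpreted on representables by grafting. So, by induction on a derivation $D$ of $\kappa$ in $\cB+(X:P)$, the proof $|D|$ denotes the morphism $h^P\to h^\kappa$ given by the class of $D$. Equal proofs have the same denotation in $\mathbf L$, so $|D|=|D'|$ implies $D\approx D'$.
\end{proof}

\section{A Categorical Interpretation over Translations}\label{sec:model}

A base extends $\cB$ if it contains the rules of $\cB$. We ask only that it should derive them, and we record how.

\begin{definition}[Translation]
A \emph{derived rule} of $\cC$ of shape $(P_i\Rightarrow q_i)\Rightarrow\kappa$ is an $\approx$-class of derivations $H$ of $\kappa$ in the extension of $\cC$ by new rules $f_i$ of shapes $P_i\Rightarrow q_i$. A \emph{translation} $\sigma:\cC\to\cB$ assigns to each rule of $\cB$ a derived rule of $\cC$ of the same shape.
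\end{definition}

A translation takes a derivation $D$ in $\cB$ to a derivation $D\sigma$ in $\cC$. Working from the leaves, we replace each $\rho(X_i.D_i)$ by the derivation $H$ assigned to $\rho$, with every $f_i(\vec E)$ in it replaced by $D_i[\vec E/X_i]$. If $\rho$ is splitting, we then graft on its remaining premisses. Translations compose by acting in this way on derived rules.

By induction, $|D\sigma|$ is weakly equal to the result of substituting $\lambda\vec f.|H|$ for each $\rho$ in $|D|$. By Lemmas~\ref{lem:onto} and~\ref{lem:into}, the map $H\mapsto\lambda\vec f.|H|$ is a bijection from derived rules to $\Pf(\cC;|\rho|)$. Consequently the action is well defined on $\approx$-classes, and we have the following.

\begin{proposition}\label{prop:V}
Bases and translations form a category $\bV$, isomorphic to the full subcategory of $\bF$ on the bases. The $\approx$-classes of derivations of $p$ in $\cB$ are in bijection with $\Pf(\cB;p)$, naturally in $\cB$. \qed
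\end{proposition}

Note that the definition of $\bV$ involves no logical constants. In what follows, we describe maps of presheaves using the internal $\lambda$-calculus of the presheaf category.

\begin{definition}[Translation Model]\label{def:model}
Define presheaves $\sem{\phi}$ on $\bV$ as follows:
\begin{itemize}
\item[--] $\sem{p}(\cB)$ is the set of $\approx$-classes of derivations of $p$ in $\cB$;
\item[--] $\sem{\top}=1$, $\sem{\phi\wedge\psi}=\sem{\phi}\times\sem{\psi}$, and $\sem{\phi\supset\psi}$ is the exponential $\sem{\phi}\to\sem{\psi}$;
\item[--] $\sem{\bigvee_j\phi_j}$ is the subpresheaf of
\begin{equation}\label{eq:product}
\prod_{p\in\At}\Big(\big({\textstyle\prod_j}(\sem{\phi_j}\to\sem{p})\big)\to\sem{p}\Big)
\end{equation}
consisting of those $z$ such that, for all atoms $p,q$, and internally for all $h:\sem{p}\to\sem{q}$ and $k_j:\sem{\phi_j}\to\sem{p}$,
\begin{equation}\label{eq:nat}
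h(z_p(k_j))=z_q(h\circ k_j).
\end{equation}
\end{itemize}
A finite context is interpreted by the product of the interpretations of its formulae.
\end{definition}

The product (\ref{eq:product}) is the rendering of Sandqvist's clause in \cite{PRR}, and condition (\ref{eq:nat}) turns it into an end. Proofs are interpreted as in the soundness theorem of \cite{PRR}. The rules for $\top,\wedge,\supset$ use the cartesian closed structure, and the injections are given by $\inj_l(v)_p(k_j)=k_l(v)$. For $z:\sem{\bigvee_j\phi_j}$ and $f_j:\sem{\phi_j}\to\sem{\chi}$, the elimination $C_\chi(z;f_j):\sem{\chi}$ is defined by recursion on $\chi$:
\begin{equation}\label{eq:C}
\begin{aligned}
C_p(z;f_j)&=z_p(f_j), \qquad\qquad C_\top(z;f_j)=*,\\
\pi_l\,C_{\chi_1\wedge\chi_2}(z;f_j)&=C_{\chi_l}(z;\pi_l\circ f_j),\\
C_{\chi_1\supset\chi_2}(z;f_j)(v)&=C_{\chi_2}(z;\lambda y.f_j(y)(v)),\\
C_{\bigvee_l\chi_l}(z;f_j)_p(k_l)&=z_p(\lambda y.f_j(y)_p(k_l)).
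\end{aligned}
\end{equation}
The injections plainly satisfy (\ref{eq:nat}). So does the family in the last line, by (\ref{eq:nat}) for $z$ followed by (\ref{eq:nat}) for $f_j(y)$. Each proof $M$ of $\phi$ from a finite $\Gamma$ therefore denotes a natural transformation $\sem{M}:\sem{\Gamma}\to\sem{\phi}$.

The next lemma is the semantic form of known properties of the translation of NJ into atomic polymorphism \cite{FF,PTP}.

\begin{lemma}\label{lem:weak}
If $M\equiv M'$, then $\sem{M}=\sem{M'}$. This holds in any presheaf category, for any interpretation of the atoms, and whether or not (\ref{eq:nat}) is imposed.
\end{lemma}
\begin{proof}
Only the conversions involving $\cse$ need attention. Call a map $o:\sem{\chi}\to\sem{p}$, possibly with parameters, an \emph{observation} if it is a composite of projections and applications, perhaps followed by a map $v\mapsto v_p(k_l)$. By induction on $\chi$, the observations are jointly monic, and
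\[
o(C_\chi(z;f_j))=z_p(o\circ f_j).
\]
Taking $z=\inj_l(v)$ gives $\beta$, and taking $f_j=\inj_j$ gives $\eta$. If $\mathcal E$ is an elimination, then $o\circ\mathcal E$ is again an observation; when $\mathcal E$ is a $\cse$, this is by the displayed equation. Hence both sides of a commuting conversion have the value $z_p(o\circ\mathcal E\circ f_j)$ under $o$.
\end{proof}

\section{Relation to the Inclusion Model}\label{sec:inclusion}

In this section $\At$ is countable. A world of the inclusion model \cite{PRR} is a pair $(\mathcal S,(X:P))$, where $\mathcal S$ is a possibly infinite set of unnamed ordinary rules and $(X:P)$ is a finite list of hypotheses. A morphism $(\mathcal S,(X:P))\to(\mathcal S',(Y:Q))$ requires $\mathcal S'\subseteq\mathcal S$, and gives derivations in $\mathcal S$ of the members of $Q$ from $(X:P)$. An atom denotes the presheaf of its derivations, without any quotient, and a disjunction denotes the whole product (\ref{eq:product}). The remaining clauses are as above. We write $\sem{-}_0$ for this interpretation.

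The presheaf $\sem{p}_0$ is represented by $(\emptyset,x:p)$, and taking the product with this world adds a hypothesis. So $\sem{P\supset q}_0$ is the presheaf of derivations of $q$ from additional hypotheses $P$.

We need Sandqvist's special base, which in our notation is as follows.

\begin{definition}[The Base $\cN$]\label{def:N}
Given $\phi$, choose distinct fresh atoms $\psi^\flat$ for its non-atomic subformulae $\psi$, and put $p^\flat=p$. The base $\cN$ has the following rules for each such $\psi$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\psi_1\supset\psi_2 & \rI:(\psi_1^\flat\Rightarrow\psi_2^\flat)\Rightarrow\psi^\flat & \rE:\psi^\flat,\psi_1^\flat\Rightarrow\psi_2^\flat\\[2pt]
\psi_1\wedge\psi_2 & \rI:\psi_1^\flat,\psi_2^\flat\Rightarrow\psi^\flat & \rE_j:\psi^\flat\Rightarrow\psi_j^\flat\\[2pt]
\top & \rI:{}\Rightarrow\psi^\flat & \\[2pt]
\bigvee_j\psi_j & \rI_j:\psi_j^\flat\Rightarrow\psi^\flat & \rE:\psi^\flat\Rightarrow[\psi_j^\flat].
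\end{array}
\]
To \emph{unflatten} a proof is to replace each atom $\psi^\flat$ by $\psi$, and each rule of $\cN$ by the evident closed proof: an identity, pairing, a projection, $*$, or an injection.
\end{definition}

The argument for the next theorem is a form of normalization by evaluation \cite{BS}, carried out in $\cN$.

\begin{theorem}[Equality in the Inclusion Model]\label{thm:kernel}
For proofs $M,M'$ of the same sequent, $\sem{M}_0=\sem{M'}_0$ iff $M\equiv M'$.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:weak}. For the other, we may abstract the variables and assume that $M,M'$ are closed proofs of $\phi$. Form $\cN$ using atoms that occur in neither. Define proofs $d_\psi:\psi\supset\psi^\flat$ and $u_\psi:\psi^\flat\supset\psi$ from $\cN$ to be identities at atoms, and otherwise, omitting subscripts, by
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\supset & d\,v:=\rI(d\circ v\circ u) & u\,x:=\lambda y.u(\rE\,x\,(d\,y))\\
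\wedge & d\,v:=\rI(d(\pi_1v))(d(\pi_2v)) & u\,x:=\langle u(\rE_1x),u(\rE_2x)\rangle\\
\top & d\,v:=\rI & u\,x:=*\\
\bigvee & d\,v:=\cse(v;y_j.\rI_j(d\,y_j)) & u\,x:=\cse(\rE\,x;y_j.\inj_j(u\,y_j)).
\end{array}
\]
By induction, using $\beta$ and $\eta$, the unflattenings of $d_\psi$ and $u_\psi$ are weakly equal to the identity. By Lemma~\ref{lem:onto}, there are derivations $D,D'$ of $\phi^\flat$ in $\cN$ with $d_\phi M\equiv|D|$ and $d_\phi M'\equiv|D'|$. So $M$ and $M'$ are weakly equal to the unflattenings of $|D|$ and $|D'|$. It suffices to show that $D$ and $D'$ are identical.

Rules in the inclusion model have no names, so we simulate them. For each $\rho\in\cN$ take a further fresh atom $t_\rho$, and add it as a premiss to $\rho$, or to every instance of $\rho$ if $\rho$ is splitting. Let $W$ be the world consisting of these tagged rules and the hypotheses $x_\rho:t_\rho$. Using $x_\rho$ for each new premiss turns $D$ into a derivation $D^+$ at $W$, from which $D$ can be read off.

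Each $\rho$ determines an element of $\sem{\,|\rho|\,}_0(W)$. At a world over $W$, it applies the tagged rule to the given derivations and to the image of $x_\rho$. If $\rho$ is splitting, the component at $p$ applies the tagged instance at $p$. By induction on derivations, $\sem{\,|D|\,}_0$ takes the value $D^+$ at these elements, and likewise for $D'$. If $\sem{M}_0=\sem{M'}_0$, then $\sem{d_\phi M}_0=\sem{d_\phi M'}_0$. By Lemma~\ref{lem:weak}, $D^+$ and $D'^+$ are identical, and hence so are $D$ and $D'$.
\end{proof}

The same evaluation shows that (\ref{eq:eta}) fails in the inclusion model. With $z:s_1\vee s_2$, $x_j:p$, and $f:p\supset q$, the proofs $f(\cse(z;y_j.x_j))$ and $\cse(z;y_j.fx_j)$ are the readings of different derivations.

Full completeness fails for two separate reasons. A transformation can inspect the syntax of its argument, a phenomenon familiar from higher-order abstract syntax \cite{Hofmann}. Also, a value of a disjunction can treat different atoms differently.

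\begin{theorem}\label{thm:notfull}
There are at least $2^{\aleph_0}$ natural transformations $\sem{p\supset p}_0\to\sem{p\supset p}_0$, and at least $2^{\aleph_0}$ natural transformations $1\to\sem{\top\vee\top}_0$. In each case, only countably many are denotations of proofs.
\end{theorem}
\begin{proof}
An element of $\sem{p\supset p}_0$ is a derivation $D$ of $p$ from an additional hypothesis $x:p$. The number $n(D)$ of occurrences of $x$ is unchanged by enlarging the base or substituting for the other hypotheses. So, for each $S\subseteq\{2,3,\ldots\}$, we obtain a natural transformation by sending $D$ to $D$ if $n(D)\in S$, and to $x$ otherwise. The rule $p,p\Rightarrow p$ gives derivations with any $n(D)\geq2$, so these transformations are distinct.

For $\top\vee\top$, we may choose $z_p(k_1,k_2)$ to be $k_1(*)$ or $k_2(*)$ independently for each $p$. The two choices differ at any world with two derivations of $p$. Finally, there are only countably many proofs.
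\end{proof}

\section{Logical Metatheory}\label{sec:meta}

We return to the translation model. For a context $\Gamma$ and a formula $\phi$, let $\widehat\Gamma$ and $\widehat\phi$ be the presheaves $\bF(-,\Gamma)$ and $\Pf(-;\phi)$ restricted to $\bV$. We show first that the restriction creates no new natural transformations and identifies none, and then that $\widehat\phi\cong\sem{\phi}$.

\subsection{Density}

Call a context \emph{basic} if it is isomorphic in $\bF$ to a base. Basic contexts are closed under finite products. They form a category equivalent to $\bV$, so a natural transformation $\widehat\Gamma\to\widehat\phi$ extends uniquely to all basic contexts. We use this extension without comment. We count $\top$ and $\bot$ as connectives.

\begin{lemma}\label{lem:basic}
If $\alpha$ has exactly one connective and $a$ is an atom, then each of the contexts $(v:\alpha\supset a)$, $(w:a\supset\alpha)$, and $(e:\alpha\supset\alpha)$ is basic.
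\end{lemma}
\begin{proof}
By the exponential laws of a bicartesian closed category, they are isomorphic to the following bases, in which rules are separated by semicolons.
\[
\begin{array}[b]{c|c|c|c}
\alpha & \alpha\supset a & a\supset\alpha & \alpha\supset\alpha\\ \hline
p\supset q & (p\Rightarrow q)\Rightarrow a & a,p\Rightarrow q & (p\Rightarrow q),p\Rightarrow q\\
p\wedge q & p,q\Rightarrow a & a\Rightarrow p;\ a\Rightarrow q & p,q\Rightarrow p;\ p,q\Rightarrow q\\
p\vee q & p\Rightarrow a;\ q\Rightarrow a & a\Rightarrow[p,q] & p\Rightarrow[p,q];\ q\Rightarrow[p,q]\\
\top & \Rightarrow a & \emptyset & \emptyset\\
\bot & \emptyset & a\Rightarrow[\,] & \emptyset
\end{array}\qedhere
\]
\end{proof}

The variables $v$ and $w$ are Sandqvist's rules for $a=\alpha^\flat$. They make $a$ and $\alpha$ interderivable, which is enough for completeness. They do not make them isomorphic, since $w\circ v$ is not the identity. The variable $e$ overcomes this: both $w\circ v$ and the identity are instances of $e$, so naturality relates them.

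\begin{lemma}[Flattening One Connective]\label{lem:flat}
Let $\gamma$ be non-atomic, and let $a$ be an atom not in $\gamma$. Obtain $\gamma'$ from $\gamma$ by putting $a$ for one occurrence of a subformula $\alpha$ that has exactly one connective. Let $v,w,e$ be as in Lemma~\ref{lem:basic}, and let $(-)^\natural$ substitute $\alpha$ for $a$ and then $\id_\alpha$ for $v$ and $w$. There are proofs
\[
v,w\vdash d:\gamma\supset\gamma',\qquad v,w\vdash u:\gamma'\supset\gamma,\qquad e\vdash c:\gamma\supset\gamma
\]
such that
\[
c[\id/e]=\id,\qquad c[w\circ v/e]=u\circ d,\qquad d^\natural=u^\natural=\id.
\]
\end{lemma}
\begin{proof}
The operation $\psi\mapsto\gamma'[\psi/a]$ is a composite of operations of the forms $\chi\wedge-$, $-\wedge\chi$, $\chi\vee-$, $-\vee\chi$, $\chi\supset-$, and $-\supset\chi$. Each acts in the usual way on terms $f:\psi\supset\psi'$ in any context, the last one contravariantly. The composite action $f\mapsto\gamma'(f)$ preserves identities, preserves or reverses composition, and commutes with substitution in $f$. Put $c=\gamma'(e)$. If the action is covariant, put $d=\gamma'(v)$ and $u=\gamma'(w)$. Otherwise put $d=\gamma'(w)$ and $u=\gamma'(v)$. In both cases $u\circ d=\gamma'(w\circ v)$, and the other equations say that $\gamma'(\id)=\id$.
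\end{proof}

For the rest of this subsection, $\Gamma=(\Theta,x:\gamma)$ with $\Theta$ basic. An element of $\widehat\Gamma(\Delta)$ is then a pair $(\sigma,M)$, with $\sigma:\Delta\to\Theta$ and $M\in\Pf(\Delta;\gamma)$. Call an atom \emph{fresh} if it occurs in neither $\Gamma$ nor $\phi$.

\begin{lemma}[Separation]\label{lem:sep}
Let $T_1,T_2\in\Pf(\Gamma;\phi)$, and let $S$ be a finite set of fresh atoms. Suppose that $T_1[\sigma,M/x]=T_2[\sigma,M/x]$ whenever $(\sigma,M)\in\widehat\Gamma(\Delta)$ and $\Delta$ is a basic context omitting $S$. Then $T_1=T_2$.
\end{lemma}
\begin{proof}
We use induction on the number of connectives in $\gamma$, for all $\Theta$ at once. If $\gamma$ is an atom, then $\Gamma$ is basic, and we use its identity morphism.

Otherwise apply Lemma~\ref{lem:flat} with a fresh $a\notin S$, and put $\Gamma'=(\Theta,v,w,x:\gamma')$. The context $(\Theta,v,w)$ is basic, $\Gamma'$ omits $S$, and $\gamma'$ has fewer connectives than $\gamma$. The proofs $T_l[ux/x]$ from $\Gamma'$ inherit the hypothesis, since they are obtained by composing the $T_l$ with one morphism $\Gamma'\to\Gamma$. So they are equal, by induction. Take the $T_l$ to be normal, so that they do not mention $a$. Applying $(-)^\natural$ gives $T_1=T_2$.
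\end{proof}

\begin{theorem}[Density]\label{thm:density}
Let $\Gamma=(\Theta,x:\gamma)$ with $\Theta$ basic. For every natural transformation $\eta:\widehat\Gamma\to\widehat\phi$ there is a unique $T\in\Pf(\Gamma;\phi)$ such that $\eta_\Delta(\sigma,M)=T[\sigma,M/x]$ for all basic $\Delta$ and all $(\sigma,M)\in\widehat\Gamma(\Delta)$.
\end{theorem}
\begin{proof}
Uniqueness is Lemma~\ref{lem:sep}. For existence, we again use induction on the number of connectives in $\gamma$, for all $\Theta$ at once. If $\gamma$ is an atom, then $\Gamma$ is basic and the Yoneda lemma applies.

Otherwise let $a$ be any fresh atom, and form $\Gamma'=(\Theta,v,w,x:\gamma')$ as before. Substituting $ux$ for $x$ gives a morphism $\Gamma'\to\Gamma$. By induction, the composite $\widehat{\Gamma'}\to\widehat\Gamma\to\widehat\phi$ is given by some $T'\in\Pf(\Gamma';\phi)$. Put $T_a=(T')^\natural$, which lies in $\Pf(\Gamma;\phi)$. We claim that
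\begin{equation}\label{eq:claim}
\eta_\Delta(\sigma,M)=T_a[\sigma,M/x]\qquad\text{whenever $\Delta$ omits $a$.}
\end{equation}
By Lemma~\ref{lem:basic}, the contexts $(\Delta,e)$ and $(\Delta,v,w)$ are basic. Consider
\[
L=\eta_{(\Delta,e)}(\sigma,cM)\ \in\ \Pf(\Delta,e;\phi).
\]
Naturality along the morphism $\Delta\to(\Delta,e)$ that substitutes $\id$ for $e$ gives
\begin{equation}\label{eq:one}
L[\id/e]=\eta_\Delta(\sigma,M).
\end{equation}
Naturality along the morphism $(\Delta,v,w)\to(\Delta,e)$ that substitutes $w\circ v$ for $e$ gives
\begin{equation}\label{eq:two}
L[w\circ v/e]=\eta_{(\Delta,v,w)}(\sigma,u(dM))=T'[\sigma,dM/x].
\end{equation}
The second equality is the defining property of $T'$, at the element $(\sigma,v,w,dM)$ of $\widehat{\Gamma'}(\Delta,v,w)$.

The outer terms of (\ref{eq:two}) are equal proofs in NJ, so they remain equal under $(-)^\natural$; this step does not involve $\eta$. The atom $a$ does not occur in $\Delta$, $\Gamma$, $\phi$, or the type of $e$. By Theorem~\ref{thm:nf}, we may therefore take $L$, $M$, and the components of $\sigma$ not to mention $a$. Since $(w\circ v)^\natural=\id$ and $d^\natural=\id$, we obtain $L[\id/e]=T_a[\sigma,M/x]$ in the context $\Delta$. With (\ref{eq:one}), this proves (\ref{eq:claim}).

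If $a$ and $b$ are both fresh, then $T_a=T_b$, by (\ref{eq:claim}) and Lemma~\ref{lem:sep} with $S=\{a,b\}$. Let $T$ be the common value. Every $\Delta$ omits some fresh atom, so $T$ is as required.
\end{proof}

\subsection{Full Completeness}

\begin{proposition}[Representation]\label{prop:rep}
There are isomorphisms $\widehat\phi\cong\sem{\phi}$; that is, bijections
\[
\Pf(\cB;\phi)\cong\sem{\phi}(\cB)
\]
natural in $\cB$. Under them, the denotation $\sem{M}$ of a proof is substitution into $M$.
\end{proposition}
\begin{proof}
The functor $\widehat{(-)}$ preserves finite products. It also preserves exponentials. Indeed, the presheaf represented by $\cB$ is $\widehat\cB$, and so, by Theorem~\ref{thm:density}, the canonical map
\[
\Pf(\cB;\phi\supset\psi)\cong\Pf(\cB,x:\phi;\psi)\longrightarrow
\Nat(\widehat\cB\times\widehat\phi,\widehat\psi)=(\widehat\phi\to\widehat\psi)(\cB)
\]
is a bijection. We now define the isomorphisms by induction on $\phi$. Atoms are covered by Proposition~\ref{prop:V}, and $\top,\wedge,\supset$ by what has just been said.

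Let $\delta=\bigvee_j\phi_j$. By the induction hypothesis and the preservation of exponentials, an element of $\sem{\delta}(\cB)$ is a family of proofs $Z_p\in\Pf(\cB,k_j:\phi_j\supset p;\,p)$ such that, for all atoms $p,q$,
\begin{equation}\label{eq:synnat}
\cB,\ h:p\supset q,\ k_j:\phi_j\supset p\ \vdash\ hZ_p=Z_q[h\circ k_j/k_j].
\end{equation}
Send $M\in\Pf(\cB;\delta)$ to the family $M_p=\cse(M;y_j.k_jy_j)$. This family satisfies (\ref{eq:synnat}) by (\ref{eq:eta}), and the assignment is natural in $\cB$.

For an atom $a$ occurring in neither $\cB$ nor $\delta$, let $R_a$ be the operation that substitutes $\delta$ for $a$ and then the injections for the $k_j$. We have $R_a(M_a)=\cse(M;y_j.\inj_jy_j)=M$, so the assignment is injective.

For surjectivity, let $(Z_p)$ satisfy (\ref{eq:synnat}), and put $M=R_a(Z_a)$. For $q\neq a$, a normal representative of $Z_q$ does not mention $a$. Apply $R_a$ to (\ref{eq:synnat}) for the pair $(a,q)$, and then substitute $\lambda t.\cse(t;y_j.k'_jy_j)$ for $h$, where the $k'_j:\phi_j\supset q$ are new variables. The result is
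\[
\cse(M;y_j.k'_jy_j)=Z_q[k'_j/k_j].
\]
Thus $Z_q=M_q$ for all $q\neq a$. Repeating this with a second such atom $a'$ gives $M'$ with $Z_q=M'_q$ for all $q\neq a'$. For a third such atom $a''$, we have $M=R_{a''}(Z_{a''})=M'$. Hence $Z_a=M_a$ as well.

The last assertion follows by induction on the proof. The rules for $\top,\wedge,\supset$ are respected because $\widehat{(-)}$ is cartesian closed. Injections are respected because $(\inj_lN)_p=k_lN$. For eliminations, transport the operation $\cse$ along the isomorphisms. It satisfies the equations (\ref{eq:C}): at atoms by the definition of $M_p$, at $\top$ trivially, and otherwise by commuting conversions. These equations determine $C_\chi$, so the transported operation is $C_\chi$.
\end{proof}

\begin{theorem}[Full and Faithful Completeness]\label{thm:main}
In the translation model, for every finite context $\Gamma$ and every formula $\phi$, the assignment $M\mapsto\sem{M}$ is a bijection
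\[
\Pf(\Gamma;\phi)\ \cong\ \Nat(\sem{\Gamma},\sem{\phi}).
\]
That is, every natural transformation is the denotation of a proof in NJ, and two proofs have the same denotation iff they are equal.
\end{theorem}
\begin{proof}
Replace $\Gamma$ by its conjunction $\gamma$. By Proposition~\ref{prop:rep}, the assignment becomes the map $\Pf(x:\gamma;\phi)\to\Nat(\widehat\gamma,\widehat\phi)$ given by substitution. This is well defined, and it is a bijection by Theorem~\ref{thm:density} with $\Theta$ empty.
\end{proof}

In particular, (\ref{eq:complete}) holds for the translation model. The model also agrees with Sandqvist's semantics at each base. Let $\cB^\circ$ be obtained from $\cB$ by forgetting names and replacing each splitting rule by its instances, and let $\top$ be supported everywhere.

\begin{corollary}[Support]\label{cor:support}
Let $\At$ be countable. Then $\sem{\phi}(\cB)$ is non-empty iff $\Vdash_{\cB^\circ}\phi$.
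\end{corollary}
\begin{proof}
We use three results of \cite{Sandqvist}, valid for any base $\mathcal S$ in its sense. The formulae supported by $\mathcal S$ are closed under NJ. For atoms, $P\Vdash_{\mathcal S}q$ iff $q$ is derivable from $P$ in $\mathcal S$. If $\mathcal S\supseteq\cN^\circ$, then $\Vdash_{\mathcal S}\phi$ iff $\phi^\flat$ is derivable in $\mathcal S$.

By Proposition~\ref{prop:rep}, we must show that $\cB\vdash\phi$ iff $\Vdash_{\cB^\circ}\phi$. By the second result and the clauses for support, $\cB^\circ$ supports $|\rho|$ for every $\rho\in\cB$. So the first result gives one direction. Conversely, suppose $\Vdash_{\cB^\circ}\phi$, and form $\cN$ with atoms fresh for $\cB$. By monotonicity and the third result, $\phi^\flat$ has a derivation $D$ in $\cB+\cN$. Unflattening $|D|$ gives a proof of $\phi$ from $\cB$.
\end{proof}

\section{Disjunction and Coproducts}\label{sec:disj}

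By Theorem~\ref{thm:main}, the full subcategory of presheaves on the objects $\sem{\phi}$ is the free bicartesian closed category on $\At$, up to equivalence. In that subcategory, $\sem{\phi\vee\psi}$ is the coproduct of $\sem{\phi}$ and $\sem{\psi}$, and $\sem{\bot}$ is initial. Sandqvist's clause, made natural, therefore has the usual universal property with respect to all propositions.

The discussion of sheaves in \cite{PRR} suggests asking for more: a topology for which the $\sem{\phi}$ are sheaves, with $\vee$ and $\bot$ the finite coproducts of sheaves. We show that this is incompatible with full completeness, whatever the site. Write $2$ for $\top\vee\top$ and $\neg\phi$ for $\phi\supset\bot$, and fix an atom $q$.

\begin{lemma}\label{lem:unique}
Every proof of $\neg\neg q\vee\top$ from $c:(q\supset2)\supset2$ is equal to $\inj_2*$.
\end{lemma}
\begin{proof}
We use induction on normal proofs, allowing additional variables of type $\top$. All the hypotheses are theorems and $\neg\neg q$ is not, so the proof is not of the form $\inj_1N$. The terms $U$ of Theorem~\ref{thm:nf} are here the variables and the terms $cN:2$, and none has type $\neg\neg q\vee\top$ or $\bot$. So the proof is either $\inj_2N$, which equals $\inj_2*$, or $\cse(cN;y_j.N_j)$ with $y_j:\top$. In the latter case both $N_j$ equal $\inj_2*$ by induction, and (\ref{eq:eta}) applies.
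\end{proof}

\begin{theorem}[No Topos is Fully Complete]\label{thm:topos}
Interpret NJ in an elementary topos by its bicartesian closed structure, assigning arbitrary objects to the atoms. Then, for at least one of the sequents
\[
q\vdash\bot\qquad\text{and}\qquad(q\supset2)\supset2\vdash\neg\neg q\vee\top,
\]
some morphism between the interpretations of its two sides is not the denotation of a proof.
\end{theorem}
\begin{proof}
We use only cartesian closure and the fact that finite coproducts are disjoint and stable under pullback. Let $Q$ interpret $q$, and put $K=2^{(2^Q)}$. Let $b_1,b_2:1\to2$ be the injections, and $\tau_1,\tau_2:1\to2^Q$ the corresponding constant functions. The point $(b_1,b_2)$ is a summand of $2\times2$. Pulling it back along
\[
K\to2\times2,\qquad c\mapsto(c\,\tau_1,c\,\tau_2),
\]
gives a decomposition $K\cong J+J'$, where $J$ is the subobject on which $c\,\tau_1=b_1$ and $c\,\tau_2=b_2$.

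Let $Y=J\times0^Q$. The object $Y\times Q$ maps to $0$, so it is initial. Hence $\tau_1$ and $\tau_2$ agree on $Y$, and therefore so do $b_1$ and $b_2$. By disjointness, there is a morphism $Y\to0$. Its transpose $J\to0^{(0^Q)}$, together with $J'\to1$, gives a morphism
\[
g:K\to0^{(0^Q)}+1.
\]
Suppose that $g$ is the denotation of a proof. By Lemma~\ref{lem:unique}, it factors through the second summand. On $J$ it factors through the first, so there is a morphism $J\to0$. But the map $Q\to K$ given by $x\mapsto\lambda f.fx$ factors through $J$. So there is a morphism $Q\to0$, whereas NJ has no proof of $\bot$ from $q$.
\end{proof}

Thus the free bicartesian closed category on a non-empty set of atoms has no full structure-preserving functor to a topos. Nor does it help to reinterpret $\bot$ alone. We have $x:\bot\vdash\inj_1*=\inj_2*$, so if $\vee$ is the coproduct and equality of proofs is respected, then disjointness forces $\bot$ to be initial. For a semantics in a topos with the standard $\top$, $\wedge$, and $\supset$, a disjunction other than the coproduct, such as Sandqvist's, is therefore necessary for Theorem~\ref{thm:main}.

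\appendix
\section{Remarks on the Choice of Bases}

Rules that discharge atomic hypotheses suffice for formulae of every complexity. Rules one level lower do not suffice, even for implication.

\begin{proposition}
Interpret formulae by the clauses of Definition~\ref{def:model} over the full subcategory of $\bV$ on the bases whose rules are ordinary and have every $P_i$ empty. For $\gamma=(p\supset p)\supset p$, some natural transformation $\sem{\gamma}\to\sem{\gamma}$ is not the denotation of a proof.
\end{proposition}
\begin{proof}
The presheaf $\sem{p}$ is represented by a hypothesis $x:p$, so $\sem{p\supset p}$ is represented by a rule $f$ of shape $p\Rightarrow p$. Hence $\sem{\gamma}(\cB)$ is the set of derivations of $p$ in $\cB+f$, and these are first-order terms. Let $\theta$ erase every occurrence of $f$ that lies within the argument of another. A translation replaces the other function symbols by terms not containing $f$, so it commutes with $\theta$. Thus $\theta$ is natural.

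By Lemma~\ref{lem:onto}, a proof of $\gamma$ from $\Phi:\gamma$ is weakly equal to $\lambda f.T$, where $T$ is a string of operations $f(-)$ and $\Phi(\lambda x.-)$ ending in one of the bound variables $x$. Evaluate it at the element $g(f(c))$ over the base $\{c:p,\ g:p\Rightarrow p\}$. The result is $T$ with each $\Phi(\lambda x.-)$ replaced by $g(-)$ and the final variable by $c$. Since $\theta$ fixes $g(f(c))$, a proof denoting $\theta$ would have $T=\Phi(\lambda x.fx)$, and so would denote the identity. But $\theta$ sends $f(f(c))$ to $f(c)$.
\end{proof}

The splitting rules cannot be omitted from Definition~\ref{def:model} either. Without them $\approx$ is the identity, so the instance $h(z_p)=z_p$ of (\ref{eq:nat}) fails for a new rule $h$ of shape $p\Rightarrow p$. Then $\sem{\bot}$ is empty at every base. So is $\sem{\neg p}$, because a hypothesis $p$ can always be added. Hence $\sem{\neg\neg p}\cong1$, and even completeness fails. If instead (\ref{eq:nat}) is omitted, the second construction in Theorem~\ref{thm:notfull} gives $2^{|\At|}$ values of $\top\vee\top$, which has only two closed normal proofs.

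Finally, the bound on the size of bases is optimal for Proposition~\ref{prop:rep}. Suppose that bases of size $|\At|$ were allowed, and let $\cB$ contain a rule $p\Rightarrow[\,]$ for every atom $p$. If there is a translation $\cC\to\cB$ and $p$ is derivable in $\cC$, then so is $[\,]$, and (\ref{eq:split}) identifies all derivations of $p$ in $\cC$. It follows that $\sem{\top\vee\top}(\cB)$ has at most one element. Yet $\inj_1*$ and $\inj_2*$ are different in $\Pf(\cB;\top\vee\top)$, as is seen by interpreting every atom as the empty set.

\end{document}
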